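# A short proof of quantifier elimination and the atomic model theorem for Baldwin–Shi hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunatilleka proved that the theory of every Baldwin–Shi hypergraph eliminates quantifiers down to chain-minimal extension formulas, and that it has an atomic model exactly when its weights are coherent. We give a short, self-contained proof for all arities and weights. It uses one finite construction, obtained by cutting a real interval in two ways and verified by comparing lengths. The same construction gives his characterization of rational weights and his theorem on essential minimal pairs.

## 1. The theorem

Fix a nonempty finite relational language $L$ with all arities at least $2$, and weights $\alpha_E\in(0,1]$ for $E\in L$. A *hypergraph* is an $L$-structure whose relations are symmetric and hold only of distinct elements. An *$E$-edge* is a set on which $E$ holds, and it has weight $\alpha_E$. Subsets carry the induced structure. For finite sets $A,X$, define the *rank* and *relative rank* by
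$$\delta(A)=|A|-\sum_{E\in L}\alpha_E\,\#\{E\text{-edges in }A\},\qquad \delta(X/A)=\delta(A\cup X)-\delta(A).$$

A finite set $A\subseteq M$ is *$m$-closed*, written $A\le_m M$, if $\delta(X/A)\ge0$ for all $X\subseteq M$ with $|X|\le m$. It is *closed*, written $A\le M$, if this holds for all $m$. We say that $M$ has *finite closures* if each finite subset lies in a finite closed set.

Call $M$ *sparse* if $\emptyset\le M$, and let $K$ be the class of finite sparse hypergraphs. The $\forall\exists$-theory $S$ says of $M$ that

* $M$ is sparse, and
* whenever $A\le B\in K$, every embedding of $A$ in $M$ extends to $B$.

The *Baldwin–Shi hypergraph* is the countable sparse $G$ with finite closures such that, whenever $A\le G$ and $A\le B\in K$, there is a closed copy of $B$ over $A$ in $G$.

A pair $B\subset C$ is *minimal* if $\delta(C/B)<0$ and $\delta(X/B)\ge0$ whenever $B\subseteq X\subsetneq C$. Let $\Delta_B$ denote the quantifier-free diagram of $B$. A *chain-minimal extension formula* is a formula
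$$\Psi_{A,B}(\bar x)=\Delta_A(\bar x)\wedge\exists\bar y\,\Delta_B(\bar x,\bar y),$$
where $A=B_0\subset\dots\subset B_j=B$ is a chain of minimal pairs in $K$, with $j\ge0$.

The weights are *coherent* if $\sum_E c_E\alpha_E$ is an integer for some positive integers $c_E$. Requiring only a rational sum is equivalent.

**Main Theorem** (Gunatilleka [4]).

1. *Every formula is equivalent modulo $S$ to a Boolean combination of chain-minimal extension formulas. The theory $S$ is complete and axiomatizes $\operatorname{Th}(G)$.*
2. *For $M\models S$ the following are equivalent:*
   - *(a) $M$ is atomic;*
   - *(b) every finite subset of $M$ lies in a finite subset of rank $0$;*
   - *(c) $M$ is an existentially closed model of $S$ and has finite closures.*
3. *$S$ has an atomic model if and only if the weights are coherent.*
4. *The following are equivalent:*
   - *(a) all weights are rational;*
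   - *(b) every existentially closed model of $S$ is atomic;*
   - *(c) every model of $S$ embeds in an atomic model.*

### Previous work

Baldwin and Shi [2] studied these structures as a variant of Hrushovski's construction. Baldwin and Shelah [1] connected them with the Shelah–Spencer zero-one law [10]. They proved near model completeness from $\forall\exists\forall$ axioms expressing "semigenericity". Laskowski [8] proved part 1 under a linear independence assumption on the weights. Ikeda, Kikyo and Tsuboi [6] proved the $\forall\exists$-axiomatization for all weights.

The only proof of the full theorem that I know is Gunatilleka's. It builds essential minimal pairs using acceptable and good templates, which are generated with the help of continued fractions and linear Diophantine equations. A second construction, with an induction on maximal subsets of rank zero, gives rank-zero extensions. The elimination of quantifiers is then imported from [8]. Part 4 uses a construction of length $\omega_1$.

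### What is new

The contribution is the proof, which makes four simplifications.

* One interval construction (Lemma 1) replaces the templates. It treats mixed weights and arities without case distinctions.
* One lemma (Lemma 2) gives both the small-rank and the rank-zero extensions. The Main Theorem needs no essential minimal pairs. Its only approximation fact is that the multiples of an irrational number are dense modulo $1$.
* Quantifier elimination is proved in full by a short induction on finite $m$-closed sets. It needs no saturated models, infinite closures or bounds on the number of copies of an extension.
* A countable example replaces the $\omega_1$-construction in part 4. (The example in [4] also has finite closures, which part 4 does not require.)

The proof also covers the case where all symbols are binary of weight $1$. That case is omitted in [4] as requiring ad hoc constructions. An appendix recovers the theorem of [4] on essential minimal pairs.

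Several ideas are borrowed. The gap $\gamma_m$ below, and the use of extensions of small relative rank to exclude unwanted extensions, follow [8]. Lemma 3 is a form of semigenericity, and Lemma 4 streamlines the look-ahead arguments of [1, 10]. Paths with evenly distributed extra edges, and the balanced sequences behind them, appear in [4, 7, 8]. Step 1 of Lemma 2 is Edmonds's greedy procedure [3]. Rank-zero extensions are weighted relatives of the balanced extensions of [5, 9]. No result of these papers is assumed.

## 2. Four elementary facts

**Transitivity.** Counting edges shows that $\delta$ is submodular:
$$\delta(X\cup Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y).$$
In particular, $\delta(X/A)$ can only decrease when points outside $X$ are added to $A$. For $A\subseteq B$, submodularity applied to $A\cup X$ and $B$ gives
$$\delta(X/A)\ge\delta(X\cap B/A)+\delta(X/B).\tag{1}$$
Hence $\le_m$ and $\le$ are transitive. In particular, if $A\in K$ and $A\le D$, then $D$ is sparse.

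**Free amalgams.** If $B\cap C=A$, let $B\oplus_AC$ be their union with no additional edges. In it, $\delta(X/B)=\delta(X\cap C/A)$. Thus
$$A\le_m C\quad\Longrightarrow\quad B\le_m B\oplus_AC.\tag{2}$$
Suppose $M$ is sparse, $B\in K$, and either $A\le B$ or $A\le M$. Then $M\oplus_AB$ is sparse: apply (2) and transitivity to $C\oplus_AB$ for finite $C$ with $A\subseteq C\subseteq M$.

**Models.** If $A\le B$, a closed set $F\le M$ stays closed in $M\oplus_AB$. Indeed, $F\le C\le C\oplus_AB$ for each finite $C\subseteq M$ containing $A\cup F$. Iterating such amalgams and taking unions gives:

> $(*)$ Every sparse hypergraph extends to a model of $S$ in which its finite closed sets stay closed. If the hypergraph is countable, the model can be taken countable.

**The gap.** Let $\alpha_0$ be the least weight. Let $\Sigma$ be the set of finite sums of weights, with repetition allowed. Let $\Gamma$ be the additive group generated by $1$ and the weights. Since $\Sigma$ has finitely many elements in each bounded interval, we can define
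$$\gamma_m=\min\{s-k:\ s\in\Sigma,\ k\in\{0,\dots,m\},\ s>k\}.$$
Then $\gamma_m\in\Gamma$ and $0<\gamma_m\le\alpha_0$. By definition,
$$|X|\le m\ \text{ and }\ \delta(X/A)>-\gamma_m\quad\Longrightarrow\quad\delta(X/A)\ge0.\tag{3}$$
For sparse $M$, put $d_M(A)=\inf\{\delta(C):A\subseteq C\subseteq M,\ C\text{ finite}\}$. By (3), for finite $D$,
$$A\subseteq D\subseteq M\ \text{ and }\ \delta(D)<d_M(A)+\gamma_m\quad\Longrightarrow\quad D\le_mM.\tag{4}$$

## 3. The construction

Call a finite hypergraph $B$ *large* if $|B|\ge r+1/\alpha_0$, where $r$ is the largest arity in $L$.

**Lemma 1 (tails).** *Let $B$ be large and $b\in B$. Suppose $n\ge1$ is an integer, $0<t\le\alpha_0$, and $n+t\in\Sigma$. Then $B$ has an extension by a set $T$ of $n$ new vertices such that*

- *(i) $\delta(T/B)=-t$;*
- *(ii) $\delta(X/B)>-t$ for all $X\subsetneq T$;*
- *(iii) $\delta(X/B\setminus\{b\})\ge0$ for all $X\subseteq T$.*

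We call $T$ a *tail at $b$ with drop $t$*.

*Proof.* Put $T=\{x_1,\dots,x_n\}$ and $x_{n+1}=b$. Cut $[0,n+t]$ into *cells*
$$[0,1],\quad(1,2],\quad\dots,\quad(n-1,n],\quad(n,n+t],$$
and assign them in order to $x_1,\dots,x_{n+1}$. Since $n+t\in\Sigma$, we can also cut $[0,n+t]$ into consecutive closed intervals $J_j=[s_{j-1},s_j]$, for $1\le j\le\ell$, where $J_j$ has length $\alpha_{E_j}$ for some $E_j\in L$.

The *core* of $J_j$ is the set of vertices whose cells meet $J_j$. It has at most two elements because $\alpha_{E_j}\le1$. It meets $T$ because $\alpha_{E_j}\ge t$. For each $j$, add one $E_j$-edge consisting of this core, padded to the correct arity with vertices of $B\setminus\{b\}$.

These edges can be chosen distinct. Edges with different cores are different. The core $\{x_i,x_{i+1}\}$ occurs exactly once, namely when $s_{j-1}\le i<s_j$. A one-element core occurs at most $1/\alpha_0$ times, and each such edge has at least $|B|-1\ge1/\alpha_0$ possible paddings.

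Let $X\subseteq T$, and let $U$ be the union of the cells of $X\cup\{b\}$. The $j$th edge lies in $X\cup B$ exactly when $J_j\subseteq U$. So the new edges in $X\cup B$ have total weight at most the length of $U$, which is $|X|+t$. Equality holds for $X=T$, proving (i).

If $X\ne T$, let $x_i$ be the last vertex of $T\setminus X$. The interval with core $\{x_i,x_{i+1}\}$ overlaps $U$ in positive length but is not contained in $U$. So the inequality is strict, proving (ii).

Finally, the new edges in $X\cup(B\setminus\{b\})$ have their intervals in the cells of $X$. These cells have total length $|X|$, proving (iii). ∎

For example, take graphs with weight $2/3$, and let $n=3$ and $t=1/3$. With one padding vertex $w$, the five intervals give the edges $wx_1,\ x_1x_2,\ wx_2,\ x_2x_3,\ x_3b$.

We will attach several tails to $B$ *freely*, meaning that they are disjoint and no further edges are added. Let $v_b$ be the total drop of the tails at $b$. By Lemma 1, every finite subset $X$ of the resulting hypergraph satisfies
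$$\delta(X)=\delta(X\cap B)+\sum_T\delta(X\cap T/X\cap B)\ \ge\ \delta(X\cap B)-\sum_{b\in X\cap B}v_b.\tag{5}$$

**Lemma 2 (removing rank).** *Let $A\le B\in K$, $m\ge0$ and $\varepsilon>0$. There is $D\in K$ with*
$$A\le D,\qquad B\le_mD,\qquad\delta(D/A)<\varepsilon.$$
*If the weights are coherent, we can have $\delta(D/A)=0$.*

*Proof.* By transitivity, we may add isolated vertices to $B$ and assume that it is large.

*Step 1: share out $\delta(B/A)$ among the vertices.* For numbers $u_b$, $b\in B\setminus A$, put
$$f(Y)=\delta(Y/A)-\sum_{b\in Y}u_b\qquad(Y\subseteq B\setminus A).$$
Start with all $u_b=0$, so that $f\ge0$. Visit each $b$ once and increase $u_b$ by the current value of $\min\{f(Y):b\in Y\}$.

At the end, the $u_b$ are nonnegative elements of $\Gamma$, we still have $f\ge0$, and each $b$ lies in a set on which $f$ vanishes. Since $f$ is nonnegative and submodular, it vanishes on the union of any two such sets. Hence $f(B\setminus A)=0$, that is, $\sum_bu_b=\delta(B/A)$.

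*Step 2: split the shares into drops.* Call $t\in(0,\gamma_m]$ *available* if $n+t\in\Sigma$ for some integer $n>m$. We choose numbers $v_b\le u_b$, each a finite, possibly empty, sum of available numbers.

Suppose the weights are coherent, say $q=\sum_Ec_E\alpha_E\in\mathbb Z$ with all $c_E$ positive integers. Then every $t\in\Gamma\cap(0,\gamma_m]$ is available. Indeed, write $t=k+\sum_Ek_E\alpha_E$ with integer coefficients. For all large integers $h$,
$$(hq-k)+t=\sum_E(k_E+hc_E)\alpha_E\in\Sigma.$$
Division by $\gamma_m$ with remainder now writes $u_b$ as a sum of available numbers. Take $v_b=u_b$.

Otherwise some weight is irrational. The fractional parts of its large multiples give arbitrarily small available numbers. Choose an available $t<\varepsilon/|B|$ and take $v_b=t\lfloor u_b/t\rfloor$.

*Step 3: attach tails.* For each $b\in B\setminus A$ and each summand $t$ of $v_b$, freely attach a tail at $b$ with drop $t$ and more than $m$ vertices. Call the result $D$. Then
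$$\delta(D/A)=\sum_b(u_b-v_b),$$
which is less than $\varepsilon$, and is $0$ in the coherent case.

For $A\subseteq X\subseteq D$, inequality (5) gives $\delta(X/A)\ge f\big(X\cap(B\setminus A)\big)\ge0$. So $A\le D$, and hence $D\in K$.

If $|X|\le m$, then $X\cap T\ne T$ for every tail $T$. By Lemma 1(ii), $\delta(X\cap T/B)>-\gamma_m$, so $\delta(X\cap T/B)\ge0$ by (3). Summing over the tails gives $B\le_mD$. ∎

## 4. Quantifier elimination

**Lemma 3.** *Let $M\models S$, $A\le_mM$ and $A\le B\in K$. Then $M$ contains an $m$-closed copy of $B$ over $A$.*

*Proof.* Choose a finite $C$ with $A\subseteq C\subseteq M$ and $\delta(C)<d_M(A)+\gamma_m/2$. Put $F=B\oplus_AC$. By (2), $C\le F$ and $B\le_mF$.

Lemma 2 gives $D$ with $C\le D$, $F\le_mD$ and $\delta(D/C)<\gamma_m/2$. Use the axioms of $S$ to embed $D$ in $M$ over $C$, and identify it with its image. By (4), $D\le_mM$. Thus $B\le_mF\le_mD\le_mM$. ∎

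Define
$$m_0=0,\qquad m_{k+1}=1+m_k\big(1+\lfloor1/\gamma_{m_k}\rfloor\big).$$

**Lemma 4.** *Let $M,N\models S$. Every isomorphism $h$ from a finite $A\le_{m_k}M$ onto a finite $A'\le_{m_k}N$ preserves all formulas of quantifier rank at most $k$.*

*Proof.* The case $k=0$ is clear. Assume the lemma for $k$, put $m=m_k$, and let $A$ and $A'$ be $m_{k+1}$-closed. By symmetry, it suffices to extend $h$, for any given $b\in M$, to an isomorphism between finite $m$-closed sets whose domain contains $b$.

Start with $A\cup\{b\}$, which has rank at most $1$ over $A$. While the current set is not $m$-closed, add at most $m$ vertices so as to lower its rank. By (3), each step lowers the rank by at least $\gamma_m$.

After $1+\lfloor1/\gamma_m\rfloor$ steps, we would have a set of negative rank over $A$ with at most $m_{k+1}$ vertices outside $A$. This is impossible. So the process stops at some $B\le_mM$ with $|B\setminus A|\le m_{k+1}$, and this size bound gives $A\le B$. By Lemma 3, $h$ extends to an isomorphism from $B$ onto some $B'\le_mN$. ∎

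**Proof of part 1.** The theory $S$ is consistent by $(*)$. It is complete by Lemma 4 applied to the empty map.

To see that $G\models S$, let $A\subseteq G$ and $A\le B\in K$. Choose a finite $C\le G$ containing $A$. Then $C\le C\oplus_AB$, so this amalgam embeds in $G$ over $C$.

Now let $\varphi(x_1,\dots,x_n)$ have quantifier rank $k$, and put $m=m_k$. The formula $x\ne y$ is the disjunction of the formulas $\Psi_{A,A}(x,y)$ with $|A|=2$. So we may split into cases according to the equalities among the variables, and consider only tuples of distinct elements.

Let $\Phi$ consist of the formulas $\Psi_{A,B}(x_1,\dots,x_n)$ given by chains of minimal pairs that add at most $m$ vertices per step. Along such a chain the rank starts at no more than $n$, falls by at least $\gamma_m$ per step, and stays nonnegative. Hence $|B|\le n+mn/\gamma_m$, and $\Phi$ is finite.

Suppose that tuples $\bar a$ and $\bar a'$, in any two models of $S$, satisfy the same members of $\Phi$. Among these choose $\Psi_{A,B}$ with $|B|$ largest. There is at least one, since $B=A$ is allowed.

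The witnessing copies of $B$ over $\bar a$ and $\bar a'$ are both $m$-closed. Otherwise, an inclusion-minimal set of at most $m$ vertices with negative rank over one of them would prolong the chain. By Lemma 4, $\bar a$ and $\bar a'$ agree on $\varphi$. Thus the truth value of $\varphi$ is a function of the truth values of the finitely many formulas in $\Phi$. ∎

## 5. Atomic models

A set of rank $0$ is closed in every sparse hypergraph containing it.

**Proof of part 2.**

*(b) ⇒ (a).* If $B\in K$ has rank $0$, every copy of $B$ in a model is closed. By Lemma 4, $\Delta_B$ isolates a complete type. A subtuple of a tuple with isolated type also has isolated type.

*(a) ⇒ (b).* Let $\bar a$ enumerate a finite $A\subseteq M$. Let $\varphi$, of quantifier rank $k$, isolate its type, and put $m=m_k$. By (4), there is a finite $B$ with $A\subseteq B\le_mM$. We claim that
$$d_D(A)=d_M(A)\quad\text{whenever }B\le_mD\in K.\tag{6}$$
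By $(*)$, take $N\models S$ with $D\le N$. Then $B\le_mN$, so $N\models\varphi(\bar a)$ by Lemma 4. Since $S$ is complete, $\bar a$ has the same type in $M$ and $N$. In particular it has the same finite extensions, so $d_M(A)=d_N(A)$. By (1), $\delta(X)\ge\delta(X\cap D)$ for finite $X\subseteq N$, so $d_N(A)=d_D(A)$. This proves (6).

Lemma 2, applied to $\emptyset\le B$, gives such $D$ of arbitrarily small rank. Hence $d_M(A)=0$. Taking $D=B$ in (6) gives $d_B(A)=0$. Since $B$ is finite, it has a subset of rank $0$ containing $A$.

*(b) ⇒ (c).* Finite closures are immediate. Let $M\subseteq N\models S$, and let $A\subseteq M$ and $X\subseteq N$ be finite. Enlarge $A$ within $M$ to have rank $0$. Then $A\le A\cup X$, so $A\cup X$ embeds in $M$ over $A$. Thus $M$ is existentially closed.

*(c) ⇒ (b).* Let $A\le M$ be finite and $\varepsilon>0$. Lemma 2 gives $D\in K$ containing $A$ with $\delta(D)<\varepsilon$. The amalgam $M\oplus_AD$ is sparse, so it extends to a model of $S$. As $M$ is existentially closed, it contains a copy of $D$ over $A$. Hence $\delta(A)\le\delta(D)<\varepsilon$. So every finite closed set has rank $0$. ∎

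**Proof of part 3.** Suppose $M$ is atomic. By the axioms, it contains an $E$-edge for every $E\in L$. By part 2, some finite set $Z$ of rank $0$ contains an edge of every kind. The equation $\delta(Z)=0$ shows that the weights are coherent.

Conversely, assume coherence. We build a chain $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$ of members of $K$ of rank $0$. At stage $i$, take a pair $A\le B\in K$ with $A\subseteq Z_i$. Lemma 2, applied to $\emptyset\le Z_i\oplus_AB$, extends this amalgam to some $Z_{i+1}\in K$ of rank $0$.

Only countably many pairs arise, up to isomorphism over $A$, so we can arrange to treat them all. The union is then a model of $S$, and it is atomic by part 2. ∎

**Proof of part 4.**

*(a) ⇒ (b).* If the weights are rational, all ranks lie in $\frac1c\mathbb Z$ for a fixed integer $c$. So the infimum $d_M(A)$ is attained, and a set attaining it is closed. Every model therefore has finite closures, and part 2 applies.

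*(b) ⇒ (c).* Every model of a $\forall\exists$-theory extends to an existentially closed model. Here the extension can be taken of the same cardinality.

*(c) ⇒ (a).* Suppose some weight is irrational. Then Lemma 1 gives tails with arbitrarily small drops. Take a large edgeless $B$ and a vertex $b\in B$. Freely attach tails $T_1,T_2,\dots$ at $b$, with total drop at most $1$. By (5), the result is sparse, so it lies in a countable $M\models S$.

In any hypergraph extending $M$, a finite set $C\supseteq B$ is disjoint from some $T_i$. Then $\delta(T_i/C)\le\delta(T_i/B)<0$, so $C$ is not closed. By part 2, $M$ embeds in no atomic model. ∎

This completes the proof of the Main Theorem.

## Appendix. Essential minimal pairs

The following theorem of [4, §3] was not needed above, but it also follows from Lemma 1. Call a symbol *flexible* if it has weight less than $1$ or arity at least $3$.

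**Proposition.** *Suppose some symbol is flexible. Let $A\in K$ with $\delta(A)>0$, and let $\varepsilon>0$. There are arbitrarily large $D\in K$ extending $A$ such that $\delta(X/X\cap A)\ge0$ for all $X\subsetneq D$, and*

* *$\delta(D/A)=-1/c$, if the weights are rational with least common denominator $c$;*
* *$-\varepsilon<\delta(D/A)<0$, otherwise.*

*Proof.* Add isolated vertices to $A$ to obtain a large $B$. We first find sums of weights
$$n+t=\sum_{j=1}^{\ell}\alpha_{E_j},\qquad 0<t\le\min(\gamma_n,\delta(A)),$$
in which both $n$ and the number of flexible summands are arbitrarily large.

In the rational case, $\Gamma=\frac1c\mathbb Z$. Take $t=1/c$ and use the sums in Step 2 of Lemma 2 with $h$ large.

Otherwise $\gamma_n\to0$. Take a large $n$ with $\gamma_n<\gamma_{n-1}$, and put $t=\gamma_n<\min(\varepsilon,\delta(A))$. The strict decrease implies $n+t\in\Sigma$. The number of summands less than $1$ tends to infinity with $n$, because boundedly many such summands produce only finitely many fractional parts.

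Build a tail $T$ at some $b\in B$ from such a sum. Every edge of arity at least $3$ needs padding. So do the edges with one-element cores, whose number is $\ell-n=t+\sum_j(1-\alpha_{E_j})$. We may therefore assume that at least $|B|$ edges need padding.

Choose the paddings one at a time, including an unused vertex of $B\setminus\{b\}$ as long as one remains. An edge containing an unused vertex is automatically new. In the end, every vertex of $B$ lies on a new edge.

For $X\subseteq T$ and $Y\subseteq B$, we now have $\delta(X/Y)\ge0$ unless $(X,Y)=(T,B)$. If $X\ne T$, this follows from Lemma 1(ii) and (3). If $X=T$ and $Y\ne B$, then $\delta(T/Y)\ge-t+\alpha_0\ge0$.

Put $k=\lfloor|B\setminus A|/t\rfloor$, and form $D$ by freely attaching $k+1$ copies of $T$ to $B$. Then $-t\le\delta(D/A)<0$, which gives the required value in both cases. For $X\subsetneq D$,
$$\delta(X/X\cap A)=|X\cap(B\setminus A)|+\sum_T\delta(X\cap T/X\cap B).$$
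If $B\not\subseteq X$, every term is nonnegative. If $B\subseteq X$, then $X$ contains at most $k$ whole tails, so the right side is at least $|B\setminus A|-kt\ge0$.

Thus proper subsets of $D$ have nonnegative rank. Also $\delta(D)\ge\delta(A)-t\ge0$, so $D\in K$. ∎

## References

1. J. T. Baldwin and S. Shelah, *Randomness and semigenericity*, Trans. Amer. Math. Soc. 349 (1997), 1359–1376.
2. J. T. Baldwin and N. Shi, *Stable generic structures*, Ann. Pure Appl. Logic 79 (1996), 1–35.
3. J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69–87.
4. D. K. Gunatilleka, *The theories of Baldwin–Shi hypergraphs and their atomic models*, arXiv:1803.01831 (2018).
5. E. Győri, B. Rothschild and A. Ruciński, *Every graph is contained in a sparsest possible balanced graph*, Math. Proc. Cambridge Philos. Soc. 98 (1985), 397–401.
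6. K. Ikeda, H. Kikyo and A. Tsuboi, *On generic structures with a strong amalgamation property*, J. Symbolic Logic 74 (2009), 721–733.
7. H. Kikyo, *Balanced zero-sum sequences and minimal intrinsic extensions*, RIMS Kôkyûroku 2079.
8. M. C. Laskowski, *A simpler axiomatization of the Shelah–Spencer almost sure theories*, Israel J. Math. 161 (2007), 157–186.
9. A. Ruciński and A. Vince, *Balanced extensions of graphs and hypergraphs*, Combinatorica 8 (1988), 279–291.
10. S. Shelah and J. Spencer, *Zero-one laws for sparse random graphs*, J. Amer. Math. Soc. 1 (1988), 97–115.
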